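\documentclass[letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}{Example}
\newenvironment{proofs}{\noindent{\bf Proof.}\hspace*{1em}}{\hfill$\Box$\bigskip}

\newcommand{\p}{{\rm P}}
\newcommand{\np}{{\rm NP}}
\newcommand{\conp}{{\rm coNP}}
\newcommand{\pitwo}{\ensuremath{\Pi_2^p}}
\newcommand{\sigmatwo}{\ensuremath{\Sigma_2^p}}
\newcommand{\aesat}{\ensuremath{\forall\exists}3SAT}
\newcommand{\herdisc}{\operatorname{herdisc}}
\newcommand{\enc}{\operatorname{Enc}}
\newcommand{\dec}{\operatorname{Dec}}
\newcommand{\sys}{\mathcal{S}}
\newcommand{\pmone}{\{-1,+1\}}
\newcommand{\prob}[3]{\par\smallskip\noindent{\bf Name:} #1\par
\noindent{\bf Given:} #2\par\noindent{\bf Question:} #3\par\smallskip}
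\newcommand{\gapprob}[4]{\par\smallskip\noindent{\bf Name:} #1\par
\noindent{\bf Given:} #2\par\noindent{\bf Yes:} #3\par
\noindent{\bf No:} #4\par\smallskip}

\begin{document}
\sloppy

\title{Hereditary Discrepancy Is \pitwo-Complete,\\ Even to Approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hereditary discrepancy measures how evenly a set system can be two-colored
after an adversary has deleted any elements it likes. Computing it is
NP-hard, but its definition alternates two quantifiers, and its exact
complexity has remained open. We show that it is complete for \pitwo\
(i.e., $\conp^{\np}$), even if we ask only whether the hereditary discrepancy
is at most 2 and every set has at most four elements. Neither number can be
lowered unless the polynomial hierarchy collapses. We also show that
approximating hereditary discrepancy within any constant factor below 2 is
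\pitwo-hard, so that even an algorithm with a SAT oracle is unlikely to
achieve such a factor. Our reductions adapt a technique from electoral
control, in which deletions encode the outer variables of a quantified
formula.
\end{abstract}

\section{Introduction}

Many rounding problems come down to coloring the elements of a set system
with two colors so that every set is split nearly evenly. The smallest
achievable imbalance is the discrepancy of the system. Discrepancy has uses
throughout combinatorics, geometry, and algorithm design (see, e.g., Bansal
and Nikolov~\cite{ban-nik}).

Discrepancy can be small by accident, and applications usually need a
guarantee that survives the deletion of elements. The largest discrepancy
that deletions can produce is the hereditary discrepancy. Lov\'asz, Spencer,
and Vesztergombi~\cite{lsv} showed that it bounds the error of rounding a
fractional vector, and it also governs the noise needed to answer linear
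queries privately~\cite{ntz}.

There is a substantial body of work on computing these quantities.
Discrepancy is NP-hard to approximate in a very strong sense~\cite{cnn}.
In contrast, Nikolov, Talwar, and Zhang~\cite{ntz} gave a polylogarithmic
approximation for hereditary discrepancy, and Matou\v{s}ek, Nikolov, and
Talwar~\cite{mnt} improved the factor to $O(\log^{3/2} m)$ for systems with
$m$ sets. As for lower bounds, it is NP-hard to tell hereditary discrepancy
at most 2 from at least 3~\cite{ntz}. Austrin, Guruswami, and
H{\aa}stad~\cite{agh} proved NP-hardness of approximation within every factor
below 2, which to our knowledge is the strongest published lower bound.

These lower bounds do not say how hard the problem really is. Hereditary
discrepancy is a maximum over subsets of a minimum over colorings, so the
natural upper bound is \pitwo. Nikolov and Talwar~\cite{nik-tal} note that
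the problem is not obviously in \np, and Matou\v{s}ek et al.~\cite{mnt}
point out that it is unclear how to certify either an upper or a lower bound
on it. Two related max-min quantities, linear discrepancy and the covering
radius of a lattice, are by now known to be
\pitwo-complete~\cite{man,hav-reg,val}. We settle the question for hereditary
discrepancy.

Our starting point is the work of Fitzsimmons, Hemaspaandra, Hoover, and
Narv\'aez~\cite{fhhn} on electoral control. They lift an NP-hardness reduction
to the second level of the polynomial hierarchy by giving each outer variable
two deletable vertices, so that deleting one of them fixes the value of the
variable. Deleting both or neither is allowed, but is shown to be no better
than choosing a value. We use the same idea, with the choice of a subset in
the role of the election chair. Two new obstacles arise. Our adversary can
delete every element and has no budget, so all of our gadgets must tolerate
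arbitrary deletions. And for approximation, a coloring can cheat by blending
solutions that belong to different values of the outer variables.

Our results are the following.
\begin{itemize}
\item We prove that hereditary discrepancy is \pitwo-complete. So neither
upper nor lower bounds on it have short certificates in general, unless the
polynomial hierarchy collapses.
\item We determine the complexity for every fixed threshold and every fixed
bound on the set size. Each case is in \p, NP-complete, or \pitwo-complete.
\item We prove that approximation within any constant factor below 2 is
\pitwo-hard. This raises the result of Austrin et al.~\cite{agh} by one level
of the hierarchy with no loss in the factor. The proof does not use the PCP
theorem.
\item We introduce a simple quantified coloring problem, Balance-Select, from
which all of our hardness results follow.
\end{itemize}

\section{Preliminaries}

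A set system $(\Omega,\sys)$ consists of a finite set $\Omega$ of elements
and an explicit list $\sys$ of subsets of $\Omega$. A coloring of
$W \subseteq \Omega$ is a map $\chi\colon W \to \pmone$. For $T \subseteq W$
we write $\chi(T) = \sum_{u \in T}\chi(u)$. The hereditary discrepancy is
\[
\herdisc(\sys) \;=\; \max_{W \subseteq \Omega}\;
\min_{\chi\colon W \to \pmone}\; \max_{S \in \sys}\; |\chi(S \cap W)|.
\]
We call the elements of $W$ kept and the other elements deleted.

\prob{Hereditary-Discrepancy}
{A set system $(\Omega,\sys)$ and an integer $k \geq 0$.}
{Is $\herdisc(\sys) \leq k$?}

We write $(k,s)$-Hereditary-Discrepancy for the version in which $k$ is fixed
and every set has at most $s$ elements. To study approximation we use the
following promise problem, where $K < R$ are fixed integers.

\gapprob{$(K,R)$-Gap-Hereditary-Discrepancy}
{A set system $(\Omega,\sys)$.}
{$\herdisc(\sys) \leq K$.}
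{$\herdisc(\sys) \geq R$.}

A set or tuple is \emph{monochromatic} under a coloring if all of its entries
have the same color. It is \emph{$K$-balanced} if each color occurs on at
most $K$ of its entries. Entries of a tuple are counted with multiplicity.
As in~\cite{ntz,agh}, we use the fact that balanced sets are immune to
deletion.

\begin{observation}\label{obs:safe}
If $S$ is $K$-balanced under a coloring $\chi$ of $\Omega$, then
$|\chi(S \cap W)| \leq K$ for every $W \subseteq \Omega$.
\end{observation}

\paragraph{Computational Complexity}
The class $\pitwo = \conp^{\np}$ consists of the complements of the languages
in $\sigmatwo = \np^{\np}$. Its standard complete problem is \aesat: given a
formula $\phi(x,y)$ in 3cnf, decide whether
$\forall x\,\exists y\;\phi(x,y)$ is true~\cite{sto,wra}. We use $+1$ and $-1$
as the two truth values. All reductions are deterministic polynomial-time
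many-one reductions. A reduction to a promise problem must map positive
instances to Yes instances and negative instances to No instances.

\section{Complexity Results}\label{sec:exact}

We begin with the upper bound, which is immediate from the definition.

\begin{observation}\label{obs:upper}
Hereditary-Discrepancy is in \pitwo.
\end{observation}

The next theorem shows that this bound is tight and says exactly where the
hardness starts. Table~\ref{tbl:results} displays the cases.

\begin{theorem}\label{thm:exact}
Let $k \geq 0$ and $s \geq 1$. Then $(k,s)$-Hereditary-Discrepancy is
\begin{enumerate}
\item in \p\ if $k \leq 1$ or $s \leq k$,
\item \np-complete if $k \geq 2$ and $s = k+1$, and
\item \pitwo-complete if $k \geq 2$ and $s \geq k+2$.
\end{enumerate}
\end{theorem}

\begin{table}[h]
\centering
\caption{Deciding $\herdisc(\sys) \leq k$ when sets have at most $s$ elements.
The first row is classical, and NP-hardness for $k=2$, $s=3$ is
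from~\cite{ntz}.}
\label{tbl:results}
\smallskip
\begin{tabular}{l|c|c|c}
 & $s \leq k$ & $s = k+1$ & $s \geq k+2$\\
\hline
$k \leq 1$ & \p & \p & \p\\
$k \geq 2$ & \p & \np-complete & \pitwo-complete
\end{tabular}
\end{table}

\begin{corollary}
Hereditary-Discrepancy is \pitwo-complete, even for $k = 2$ and sets of size at
most four. In particular, it is in neither \np\ nor \conp\ unless the
polynomial hierarchy collapses to \np.
\end{corollary}

It is convenient to separate the logic of our reductions from the handling of
deletions. The following problem does this for us, much as
Vertex-Cover-Member-Select does in~\cite{fhhn}. Here $K$ and $R$ are fixed
integers with $K < R \leq 2K$.

\gapprob{$(K,R)$-Balance-Select}
{A set $V$ of vertices, a set $X \subseteq V$ of selectable vertices, and a
list $E \subseteq V^R$ of edges. An edge may repeat a vertex.}
{Every $\alpha\colon X \to \pmone$ extends to a coloring of $V$ under which
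all edges are $K$-balanced.}
{There is an $\alpha\colon X \to \pmone$ such that every extension of $\alpha$
to $V$ has a monochromatic edge.}

When $R = K+1$, an edge is $K$-balanced exactly when it is not monochromatic,
and so every instance is a Yes or a No instance. This case is a form of
quantified not-all-equal satisfiability, whose hardness is
known~\cite{eit-got}. A short proof is included in the appendix.

\begin{lemma}\label{lem:nae}
For every $k \geq 2$, $(k,k+1)$-Balance-Select is \pitwo-hard. Restricted to
instances with $X = \emptyset$, it is \np-hard.
\end{lemma}

The link to hereditary discrepancy is that deletions can select $\alpha$.

\begin{theorem}\label{thm:select}
For all integers $K < R \leq 2K$, $(K,R)$-Balance-Select reduces to
$(K,R)$-Gap-Hereditary-Discrepancy. The sets produced have at most $2R-K$
elements.
\end{theorem}

We first prove the case $R = K+1$. It contains the main gadget, and it is all
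that Theorem~\ref{thm:exact} needs.

\begin{lemma}\label{lem:select}
For every $k \geq 2$, $(k,k+1)$-Balance-Select reduces to
$(k,k+2)$-Hereditary-Discrepancy. If $X = \emptyset$, all sets produced have
$k+1$ elements.
\end{lemma}

\begin{proofs}
Let $R = k+1$ and let $(V,X,E)$ be an instance. The ground set $\Omega$
consists of the following disjoint parts:
\begin{itemize}
\item a block $B_v$ of $2R-1$ elements for each $v \in V$,
\item two further blocks $B_+$ and $B_-$ of $2R-1$ elements each, and
\item two switch elements $s_x^+$ and $s_x^-$ for each $x \in X$.
\end{itemize}
Let $P^+ = B_+ \cup \{s_x^+ \mid x \in X\}$ and
$P^- = B_- \cup \{s_x^- \mid x \in X\}$. There are three types of sets.
\begin{description}
\item[Type I] For each edge $(v_1,\ldots,v_R)$, every set of $R$ distinct
elements $u_1,\ldots,u_R$ with $u_j \in B_{v_j}$ for all $j$.
\item[Type II] Every set made of $k$ elements of $B_+$ and one element of
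$P^-$, and every set made of $k$ elements of $B_-$ and one element of $P^+$.
\item[Type III] For each $x \in X$, every set $\{s_x^+,s_x^-\} \cup T$ with
$T \subseteq B_x$ and $|T| = k$.
\end{description}
Since $k$ is fixed, this takes polynomial time. The sets of Types I and II have
$k+1$ elements and those of Type III have $k+2$.

Suppose that $(V,X,E)$ is a Yes instance, and let $W \subseteq \Omega$ be
arbitrary. For $x \in X$ let
\[
D_x = |W \cap \{s_x^+\}| - |W \cap \{s_x^-\}|.
\]
Set $\alpha(x) = -1$ if $D_x > 0$ and $\alpha(x) = +1$ otherwise. Extend
$\alpha$ to a coloring $c$ of $V$ under which all edges are $k$-balanced. Let
$\chi$ be $c(v)$ on each $B_v$, $+1$ on $P^+$, and $-1$ on $P^-$. The sets of
Types I and II are $k$-balanced under $\chi$, so Observation~\ref{obs:safe}
applies to them. For a set $S = \{s_x^+,s_x^-\} \cup T$ of Type III,
\[
\chi(S \cap W) = D_x + \alpha(x)\,|T \cap W|.
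\]
The product of the two terms on the right is at most 0, and each has absolute
value at most $k$. So $|\chi(S \cap W)| \leq k$. It follows that
$\herdisc(\sys) \leq k$.

Now suppose that $(V,X,E)$ is a No instance, with witness $\alpha$. For each
$x \in X$, delete $s_x^+$ if $\alpha(x) = +1$ and delete $s_x^-$ if
$\alpha(x) = -1$. Keep everything else. Assume that some coloring $\chi$ of
the kept set $W$ has $|\chi(S \cap W)| \leq k$ for all $S \in \sys$. Then no
set $S \cap W$ with $R$ elements is monochromatic.

In each block, the majority color occurs at least $R$ times. Let $c(v)$ be the
majority color of $B_v$. Replacing $\chi$ by $-\chi$ if necessary, we may
assume that the majority color of $B_+$ is $+1$. The sets of Type II then force
every kept element of $P^-$ to have color $-1$. This includes all of $B_-$, and
so they also force every kept element of $P^+$ to have color $+1$. Thus the
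kept switch element of $x$ has color $-\alpha(x)$. If $c(x) = -\alpha(x)$,
this element and $k$ majority elements of $B_x$ would form a monochromatic set
$S \cap W$ with $S$ of Type III. So $c$ extends $\alpha$, and therefore $c$ has
a monochromatic edge $(v_1,\ldots,v_R)$. Choosing distinct majority elements
$u_j \in B_{v_j}$ gives a monochromatic set of Type I, a contradiction. It
follows that $\herdisc(\sys) \geq k+1$.
\end{proofs}

\begin{example}
Let $k = 2$ and consider a set $S = \{s_x^+,s_x^-,u,u'\}$ of Type III. The
table lists the response to each way of deleting switch elements. The last
column covers all ways of deleting $u$ and $u'$.
\begin{center}
\begin{tabular}{l|c|c|c}
kept switch elements & $D_x$ & color of $B_x$ & $\chi(S \cap W)$\\
\hline
only $s_x^-$ & $-1$ & $+1$ & $-1$, $0$, or $1$\\
only $s_x^+$ & $+1$ & $-1$ & $-1$, $0$, or $1$\\
both or neither & $0$ & $+1$ & $0$, $1$, or $2$
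\end{tabular}
\end{center}
In the first two rows the response is forced, since giving $u$ and $u'$ the
other color would produce a sum of $\pm 3$. In the last row either color
would do.

Now take $V = X = \{x_1,x_2,x_3\}$ with the single edge $(x_1,x_2,x_3)$. If
nothing is deleted, we can color the three blocks $+1$, $+1$, $-1$ and keep
all sums within 2. If $s_{x_1}^+$, $s_{x_2}^+$, and $s_{x_3}^+$ are deleted,
the three blocks are forced to have the same majority color, and some sum is
$\pm 3$.
\end{example}

For general $R$, each switch element becomes a group of $R-K$ elements. The
sets of Type II then leave room for a few wrongly colored switch elements,
which we absorb by taking several copies of the instance. The full proof of
Theorem~\ref{thm:select} is in the appendix. We can now prove
Theorem~\ref{thm:exact}.

\medskip

\begin{proofs}
If $s \leq k$ the answer is always yes, and if $k = 0$ the answer is yes
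exactly when all sets are empty. By Ghouila-Houri's theorem~\cite{gho},
$\herdisc(\sys) \leq 1$ exactly when the incidence matrix of $\sys$ is totally
unimodular. This can be tested in polynomial time using Seymour's
decomposition (see~\cite[Chapters 19 and 20]{sch}).

Let $k \geq 2$ and $s = k+1$. Then $\herdisc(\sys) \leq k$ exactly when
$\Omega$ has a coloring in which no set of size $k+1$ is monochromatic. One
direction follows by taking $W = \Omega$, and the other from
Observation~\ref{obs:safe}. So the problem is in \np. It is \np-hard by
Lemmas~\ref{lem:nae} and~\ref{lem:select} with $X = \emptyset$.

For $k \geq 2$ and $s \geq k+2$, combine the same two lemmas with
Observation~\ref{obs:upper}.
\end{proofs}

\section{Approximating Hereditary Discrepancy}\label{sec:approx}

Theorem~\ref{thm:exact} already shows that approximation within a factor below
$3/2$ is \pitwo-hard. In this section we raise the factor to 2.

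\begin{theorem}\label{thm:gap}
For every integer $d \geq 2$,
$(d^2+d,\,2d^2)$-Gap-Hereditary-Discrepancy is \pitwo-hard.
\end{theorem}

\begin{corollary}
For every $\varepsilon > 0$, approximating hereditary discrepancy within a
factor of $2-\varepsilon$ is \pitwo-hard. No polynomial-time algorithm with an
\np\ oracle achieves this factor unless the polynomial hierarchy collapses to
$\p^{\np}$.
\end{corollary}

To obtain the corollary, take $d > 2/\varepsilon$, so that
$2d^2/(d^2+d) > 2-\varepsilon$. By Theorem~\ref{thm:select}, it suffices to
prove the following.

\begin{theorem}\label{thm:balance}
For every integer $d \geq 2$, $(d^2+d,\,2d^2)$-Balance-Select is \pitwo-hard.
\end{theorem}

With these parameters, an edge is balanced exactly when the sum of its $2d^2$
colors has absolute value at most $2d$. The following obstacle shapes the
proof. Take three colorings under which all edges are balanced, and give each
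vertex the majority of its three colors. A monochromatic edge would require
$2d^2 \leq 3 \cdot 2d$, so for $d \geq 4$ there is none. Hence a witness
$\alpha$ for a No instance cannot be the majority of three selections that
have balanced extensions. It is not enough to hide one bad assignment in the
formula, because the assignments that merely resemble it must be bad too. We
arrange this with an error-correcting code.

\subsection{Preliminaries on List Decoding}

For $z,z' \in \pmone^N$, let $\langle z,z'\rangle = \sum_i z_i z'_i$. We use
the following standard result. It is obtained by concatenating Reed--Solomon
codes over fields of polynomial size with Hadamard codes.

\begin{theorem}[\cite{gur-sud,stv}]\label{thm:code}
For every fixed $\gamma > 0$ there are polynomial-time algorithms $\enc$ and
$\dec$ with the following properties. For each $n$, $\enc$ maps $\pmone^n$ to
$\pmone^N$, where $N$ depends only on $n$. Given $1^n$ and $z \in \pmone^N$,
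$\dec$ outputs a list of strings in $\pmone^n$ that includes every $x$ with
$\langle \enc(x),z\rangle \geq \gamma N$.
\end{theorem}

Encoding the outer assignment is a familiar way to obtain hardness of
approximation high in the hierarchy (see Umans~\cite{uma} and Mossel and
Umans~\cite{mos-uma}). The version we need is short.

\begin{lemma}\label{lem:robust}
For every fixed $\gamma > 0$, there is a polynomial-time map from instances
$\Phi$ of \aesat\ to formulas $\psi(z,w)$ in 3cnf, with
$z = (z_1,\ldots,z_N)$, such that the following hold.
\begin{enumerate}
\item If $\Phi$ is true, then every assignment to $z$ extends to a satisfying
assignment of $\psi$.
\item If $\Phi$ is false, then there is a $z^* \in \pmone^N$ such that every
satisfying assignment $(z,w)$ of $\psi$ has
$|\langle z,z^*\rangle| < \gamma N$.
\end{enumerate}
\end{lemma}

\begin{proofs}
Let $\Phi = \forall x\,\exists y\;\phi(x,y)$, with $n \geq 1$ variables in
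$x$. Call $z \in \pmone^N$ good if $\phi(x,\cdot)$ is satisfiable for every
$x$ in the lists $\dec(1^n,z)$ and $\dec(1^n,-z)$. The lists can be computed
in polynomial time, so goodness is an \np\ property of $\phi$ and $z$. The
Cook--Levin construction gives a formula $\psi$ in 3cnf such that
$\psi(z,\cdot)$ is satisfiable exactly when $z$ is good.

If $\Phi$ is true, every $z$ is good. If $\Phi$ is false, choose $x^*$ such
that $\phi(x^*,\cdot)$ is unsatisfiable and let $z^* = \enc(x^*)$. If
$|\langle z,z^*\rangle| \geq \gamma N$, then $x^*$ is on one of the two lists,
and so $z$ is not good.
\end{proofs}

\subsection{Hardness of Balance-Select with a Gap}

We now prove Theorem~\ref{thm:balance}. We will show that a coloring with no
monochromatic edge is, on the selectable vertices, a blend of fewer than $d$
satisfying assignments of $\psi$, and that one of these must resemble the
selection.

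\medskip

\begin{proofs}
Let $R = 2d^2$, $K = d^2+d$, and $\gamma = 1/(2d)$. Given an instance $\Phi$
of \aesat, compute $\psi$ as in Lemma~\ref{lem:robust}, and let $Q$ be its set
of variables, including $z_1,\ldots,z_N$. Call $I \subseteq Q$ \emph{small} if
$|I| \leq 3d$. For small $I$, let $A_I$ be the set of assignments to $I$ that
satisfy every clause of $\psi$ whose variables all lie in $I$. A
\emph{function on $I$} is a function $h\colon \pmone^Q \to \pmone$ that depends
only on variables in $I$. Such a function can be evaluated on any
$\sigma \in A_I$.

We construct the following instance.
\begin{itemize}
\item The vertices are the functions $h\colon \pmone^Q \to \pmone$ that depend
on at most $3d$ variables. Each function is a single vertex, even if it is a
function on several small sets.
\item The selectable vertices are $\pi_1,\ldots,\pi_N$, where $\pi_i$ returns
the value of $z_i$.
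\item For each small $I$, we include as an edge every tuple
$(h_1,\ldots,h_R)$ of functions on $I$ such that
\[
|h_1(\sigma) + \cdots + h_R(\sigma)| \leq 2d
\quad\text{for all } \sigma \in A_I.
\]
\end{itemize}
There are polynomially many small sets, and each contributes a bounded number
of vertices and edges. So the construction takes polynomial time.

Suppose that $\Phi$ is true, and let $\alpha$ color the selectable vertices.
There is a satisfying assignment $\beta$ of $\psi$ with
$\beta(z_i) = \alpha(\pi_i)$ for all $i$. Give each vertex $h$ the color
$h(\beta)$. This extends $\alpha$. Since $\beta|_I \in A_I$ for every small
$I$, the colors on each edge have a sum of absolute value at most $2d$. Each
color therefore occurs at most $(R+2d)/2 = K$ times on each edge, and we have
a Yes instance.

Now suppose that $\Phi$ is false, and let $z^*$ be as in
Lemma~\ref{lem:robust}. Select the color $z_i^*$ for each $\pi_i$. Assume for
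a contradiction that this extends to a coloring $c$ with no monochromatic
edge. We proceed in five steps.

\paragraph{Step 1: Local tables.}
Let $I$ be small. The set $A_I$ is nonempty, since otherwise $R$ copies of a
single function on $I$ would form an edge. If $h$ and $h'$ are functions on
$I$ with $h' = -h$ on $A_I$, then $d^2$ copies of $h$ and $d^2$ copies of $h'$
form an edge, and so $c(h') = -c(h)$. Applying this twice shows that functions
on $I$ that agree on $A_I$ have the same color.

We can therefore define $f_I\colon \pmone^{A_I} \to \pmone$ by
$f_I(a) = c(h)$, where $h$ is any function on $I$ that agrees with $a$ on
$A_I$. These tables have three properties.
\begin{enumerate}
\item[(a)] $f_I(-a) = -f_I(a)$.
\item[(b)] There are no $a_1,\ldots,a_R$, repetitions allowed, with
$f_I(a_j) = +1$ for all $j$ and $\|a_1 + \cdots + a_R\|_\infty \leq 2d$.
\item[(c)] If $I \subseteq I'$ are small, then $f_I(a) = f_{I'}(a')$, where the
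\emph{lift} $a' \in \pmone^{A_{I'}}$ of $a$ is given by
$a'(\sigma) = a(\sigma|_I)$.
\end{enumerate}
We have just shown (a). A tuple as in (b) would give a monochromatic edge.
For (c), note that a function on $I$ that agrees with $a$ on $A_I$ is also a
function on $I'$ that agrees with $a'$ on $A_{I'}$.

\paragraph{Step 2: Each table depends on few coordinates.}
Call $\sigma \in A_I$ \emph{essential} if there are vectors $a$ and $b$ that
differ only at $\sigma$ and have $f_I(a) = +1$ and $f_I(b) = -1$. Let $J_I$ be
the set of essential coordinates. The value $f_I(a)$ is determined by the
restriction of $a$ to $J_I$. We claim that
\begin{equation}\label{eq:junta}
1 \leq |J_I| \leq d-1.
\end{equation}
The lower bound holds because $f_I$ is not constant, by (a). For the upper
bound, let $\sigma$ be essential, with $a$ and $b$ as above. Then
$f_I(a) = f_I(-b) = +1$, and the sum $a + (-b)$ is $\pm 2$ at $\sigma$ and 0
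elsewhere. If there were $d$ essential coordinates, we could take $d$ copies
of such a pair for each of them. This gives $2d^2$ vectors whose sum has all
entries in $\{0,\pm 2d\}$, contradicting (b).

We also need the following fact.
\begin{enumerate}
\item[(d)] If $I \subseteq I'$ are small, then every member of $J_I$ is the
restriction to $I$ of a member of $J_{I'}$.
\end{enumerate}
Indeed, suppose that $\sigma \in A_I$ is not such a restriction. Changing a
vector $a$ at $\sigma$ does not change its lift on $J_{I'}$. By (c), it does
not change $f_I(a)$, so $\sigma$ is not essential.

\paragraph{Step 3: A stable set of variables.}
Say that $I'$ is \emph{near} $I$ if $I \subseteq I' \subseteq Q$ and
$|I' \setminus I| \leq 3$. Start with $I = \emptyset$. As long as some $I'$
near $I$ has $|J_{I'}| > |J_I|$, replace $I$ by $I'$. Throughout, we have
$|I| \leq 3(|J_I|-1) \leq 3d-6$ by~\eqref{eq:junta}, so every set near $I$ is
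small and its table is defined. The process stops, again by~\eqref{eq:junta}.
From now on, $I$ is the final set.

Let $I'$ be near $I$. Then $|J_{I'}| \leq |J_I|$, and by (d) the restrictions
of the members of $J_{I'}$ include all of $J_I$. So restriction is a bijection
from $J_{I'}$ to $J_I$. For $\tau \in J_I$, let $\tau^{I'}$ denote the unique
member of $J_{I'}$ that extends $\tau$.

These extensions are consistent with each other. Suppose that
$I \subseteq I'' \subseteq I'$ and $I'$ is near $I$. By (d), $\tau^{I''}$ is
the restriction of some member of $J_{I'}$. That member extends $\tau$, so it
is $\tau^{I'}$.

\paragraph{Step 4: Satisfying assignments.}
For each $\tau \in J_I$, define an assignment $\beta_\tau$ to $Q$ by
\[
\beta_\tau(q) = \tau^{I \cup \{q\}}(q).
\]
By consistency, $\beta_\tau$ agrees with $\tau^{I'}$ on $I'$ for every $I'$
near $I$. Given a clause of $\psi$, let $I'$ consist of $I$ and the variables
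of the clause. Since $\tau^{I'} \in A_{I'}$, the clause is satisfied by
$\beta_\tau$. So each $\beta_\tau$ satisfies $\psi$, and
Lemma~\ref{lem:robust} gives
\begin{equation}\label{eq:far}
\Bigl|\frac{1}{N}\sum_{i=1}^N z_i^*\,\beta_\tau(z_i)\Bigr| < \frac{1}{2d}
\quad\text{for all } \tau \in J_I.
\end{equation}

Let $F\colon \pmone^{J_I} \to \pmone$ be $f_I$, viewed as a function of its
essential coordinates. We claim that
\begin{equation}\label{eq:blend}
F\bigl((\beta_\tau(z_i))_{\tau \in J_I}\bigr) = z_i^*
\quad\text{for all } i,\ 1 \leq i \leq N.
\end{equation}
Fix $i$, let $I' = I \cup \{z_i\}$, and let $g \in \pmone^{A_{I'}}$ be given by
$g(\sigma) = \sigma(z_i)$. Then $f_{I'}(g) = c(\pi_i) = z_i^*$. Let
$a \in \pmone^{A_I}$ be any vector with $a(\tau) = \beta_\tau(z_i)$ for all
$\tau \in J_I$. Its lift $a'$ agrees with $g$ on $J_{I'}$, because
\[
a'(\tau^{I'}) = a(\tau) = \beta_\tau(z_i) = \tau^{I'}(z_i) = g(\tau^{I'}).
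\]
By (c), $f_I(a) = f_{I'}(a') = f_{I'}(g) = z_i^*$, which
proves~\eqref{eq:blend}.

\paragraph{Step 5: A monochromatic edge.}
Define $b_i \in \pmone^{J_I}$ by $b_i(\tau) = z_i^*\,\beta_\tau(z_i)$.
By~\eqref{eq:blend} and (a), $F(b_i) = +1$ for all $i$. By~\eqref{eq:far}, the
average $\mu$ of $b_1,\ldots,b_N$ has $\|\mu\|_\infty < 1/(2d)$.

These vectors lie in a space of dimension at most $d-1$. By Carath\'eodory's
theorem, $\mu$ is a convex combination $\sum_{j=1}^r \lambda_j b_{i_j}$ with
$r \leq d$. Round each $R\lambda_j$ up or down to an integer $n_j \geq 0$ in
such a way that $n_1 + \cdots + n_r = R$. Then
\[
\Bigl\|\sum_{j=1}^r n_j b_{i_j}\Bigr\|_\infty
\leq R\,\|\mu\|_\infty + r \leq d + d = 2d.
\]
Take $n_j$ copies of $b_{i_j}$ for each $j$, which gives $R$ vectors. Extend
them to $A_I$ by setting all coordinates outside $J_I$ to $+1$ in half of the
vectors and to $-1$ in the other half. The table $f_I$ is $+1$ on each of the
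extended vectors, and their sum has norm at most $2d$. This contradicts (b).

So every extension of the selection $z^*$ has a monochromatic edge, and we have
a No instance.
\end{proofs}

\subsection{Related Approaches}

The promise of balanced edges versus a monochromatic edge comes from Austrin
et al.~\cite{agh}. They prove \np-hardness of the problem without selectable
vertices, for $K = g+1$ and $R = 2g+1$ with any $g \geq 1$. Their proof starts
from Label Cover and shows that the local tables depend on boundedly many
coordinates, as we do in Step~2. Barto and Kozik~\cite{bar-koz} showed that the
PCP theorem can be avoided in such proofs by using one table for each small
set of variables. Our construction follows theirs, and Step~3 is an elementary
substitute for their gap theorem in a special case. For \np-hardness it is
enough to extract some satisfying assignment. The outer quantifier requires
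more, namely the identity~\eqref{eq:blend}, which ties the extracted
assignments to the selection, and the conflict in Step~5 between this identity
and the code.

Manurangsi~\cite{man}, answering a question of Li and Nikolov~\cite{li-nik},
proved that linear discrepancy is \pitwo-hard to approximate within
$9/8-\varepsilon$. His reduction also starts from quantified not-all-equal
satisfiability, but it encodes the outer variables in a fractional target
vector, which our adversary does not have. His result does not transfer to our
setting, since linear discrepancy can be exponentially smaller than hereditary
discrepancy (see~\cite{li-nik}).

Finally, the factor 2 is the exact limit of Balance-Select. The following
observation extends a linear-equation algorithm for promise constraint
satisfaction (see Brakensiek and Guruswami~\cite{bra-gur}) to selectable
vertices. Its proof is in the appendix.

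\begin{observation}\label{obs:two}
For every $K \geq 1$, $(K,2K)$-Balance-Select can be solved in polynomial time.
\end{observation}

\section{Future Work}

We have not determined whether approximating hereditary discrepancy remains
\pitwo-hard for factors of 2 or more. Observation~\ref{obs:two} shows that a
proof would need a different source problem. For the covering radius of a
lattice, approximation within a factor of 2 is in AM~\cite{gmr}, and it would
be interesting to know whether hereditary discrepancy has a similar barrier.
Another natural case to classify is that of set systems in which each element
lies in a small fixed number of sets.

\appendix

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:nae}: $(k,k+1)$-Balance-Select is
\pitwo-hard}

\begin{proofs}
Repeating the last entry of an edge does not change whether it is
monochromatic, so it suffices to treat $k = 2$. Let
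$\forall x\,\exists y\;\phi(x,y)$ be an instance of \aesat. By repeating
literals, we may assume that each clause has exactly three literals.

Introduce a new variable $t_j$ for the $j$th clause. The vertices are the
literals $q$ and $\overline{q}$ of all old and new variables, together with one
more vertex $\bot$. The selectable vertices are $\bot$ and the positive
literals of the variables in $x$. The edges are
\begin{itemize}
\item $(q,q,\overline{q})$ for each old or new variable $q$, and
\item $(\ell_1,\ell_2,t_j)$ and $(\overline{t_j},\ell_3,\bot)$ for the $j$th
clause $\ell_1 \vee \ell_2 \vee \ell_3$.
\end{itemize}
The edges of the first kind force complementary literals to have opposite
colors. Consider the two edges of clause $j$. If $\ell_1$ and $\ell_2$ have
different colors, the first edge is not monochromatic, and $t_j$ can be colored
to suit the second. If they have the same color, then $\overline{t_j}$ must
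have that color too, and so $\ell_3$ or $\bot$ must have the other one. Thus
$t_j$ can be colored so that neither edge is monochromatic exactly when
$\ell_1,\ell_2,\ell_3,\bot$ do not all have the same color.

Read a literal as true if its color differs from that of $\bot$. Each coloring
of the selectable vertices then describes an assignment to $x$, and every
assignment to $x$ arises in this way. The coloring has an extension with no
monochromatic edge exactly when $\phi(x,\cdot)$ is satisfiable. This proves
\pitwo-hardness.

If there are no variables in $x$, we can take $X = \emptyset$, because negating
all colors preserves which edges are monochromatic. This is a reduction from
3SAT.
\end{proofs}

\subsection{Proof of Theorem~\ref{thm:select}: Balance-Select reduces to
Gap-Hereditary-Discrepancy}

\begin{proofs}
Let $e = R-K$, so that $1 \leq e \leq K$. Let $(V,X,E)$ be the disjoint union
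of $2e-1$ copies of the given instance. The ground set $\Omega$ consists of the
following disjoint parts:
\begin{itemize}
\item a block $B_v$ of $2R-1$ elements for each $v \in V$,
\item two further blocks $B_+$ and $B_-$ of $2R-1$ elements each, and
\item two switch groups $G_x^+$ and $G_x^-$ of $e$ elements each for each
$x \in X$.
\end{itemize}
Let $P^+ = B_+ \cup \bigcup_{x \in X} G_x^+$ and
$P^- = B_- \cup \bigcup_{x \in X} G_x^-$. Note that these two sets are shared
by all copies. We include the following sets.
\begin{description}
\item[Type I] For each edge $(v_1,\ldots,v_R)$, every set of $R$ distinct
elements $u_1,\ldots,u_R$ with $u_j \in B_{v_j}$ for all $j$.
\item[Type II] Every set made of $K$ elements of $B_+$ and $e$ elements of
$P^-$, and every set made of $K$ elements of $B_-$ and $e$ elements of $P^+$.
\item[Type III] For each $x \in X$, every set $G_x^+ \cup G_x^- \cup T$ with
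$T \subseteq B_x$ and $|T| = K$.
\end{description}
Each set has at most $2e+K = 2R-K$ elements. Since $K$ and $R$ are fixed, the
construction takes polynomial time.

Suppose that the given instance is a Yes instance. Then so is $(V,X,E)$. Let
$W \subseteq \Omega$, and for $x \in X$ let
\[
D_x = |W \cap G_x^+| - |W \cap G_x^-|.
\]
Set $\alpha(x) = -1$ if $D_x > 0$ and $\alpha(x) = +1$ otherwise. Extend
$\alpha$ to a coloring $c$ of $V$ under which all edges are $K$-balanced. Let
$\chi$ be $c(v)$ on each $B_v$, $+1$ on $P^+$, and $-1$ on $P^-$. The sets of
Type I are $K$-balanced by the choice of $c$, and those of Type II are
$K$-balanced because $e \leq K$. So Observation~\ref{obs:safe} applies to both.
A set $S = G_x^+ \cup G_x^- \cup T$ of Type III has
\[
\chi(S \cap W) = D_x + \alpha(x)\,|T \cap W|.
\]
The product of the two terms is at most 0, and we have $|D_x| \leq e \leq K$
and $|T \cap W| \leq K$. So $|\chi(S \cap W)| \leq K$, and it follows that
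$\herdisc(\sys) \leq K$.

Now suppose that the given instance is a No instance. Let
$\alpha\colon X \to \pmone$ repeat its witness in every copy. For each
$x \in X$, delete $G_x^+$ if $\alpha(x) = +1$ and delete $G_x^-$ if
$\alpha(x) = -1$. Let $W$ be the set of all remaining elements. Assume that a
coloring $\chi$ of $W$ has $|\chi(S \cap W)| < R$ for all $S \in \sys$. Then no
set $S \cap W$ with $R$ elements is monochromatic.

Let $c(v)$ be the majority color of $B_v$, which occurs at least $R$ times in
$B_v$. We may assume that the majority color of $B_+$ is $+1$. Call a kept
element \emph{wrong} if it lies in $P^+$ and has color $-1$, or lies in $P^-$
and has color $+1$.

There are at most $e-1$ wrong elements in $P^-$, since $e$ of them and $K$
majority elements of $B_+$ would form a monochromatic set of Type II. In
particular, at least $(2R-1)-(e-1) \geq K$ elements of $B_-$ have color $-1$.
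The same argument then shows that there are at most $e-1$ wrong elements in
$P^+$. So there are at most $2e-2$ wrong elements in total, and one of the
$2e-1$ copies has none in its switch groups. Fix such a copy.

For each selectable vertex $x$ of this copy, the $e$ kept switch elements of
$x$ all have color $-\alpha(x)$. If $c(x) = -\alpha(x)$, these elements and $K$
majority elements of $B_x$ would form a monochromatic set $S \cap W$ of size
$R$, with $S$ of Type III. So $c$ extends the witness on this copy, and hence
has a monochromatic edge $(v_1,\ldots,v_R)$. Choosing distinct majority
elements $u_j \in B_{v_j}$ gives a monochromatic set of Type I, a
contradiction. It follows that $\herdisc(\sys) \geq R$.
\end{proofs}

\subsection{Proof of Observation~\ref{obs:two}: $(K,2K)$-Balance-Select is
easy}

\begin{proofs}
Let $\Lambda$ be the set of vectors in $\mathbb{Z}^X$ that extend to a vector
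$u \in \mathbb{Z}^V$ whose entries are all odd and that satisfies
$u(v_1) + \cdots + u(v_{2K}) = 0$ for every edge $(v_1,\ldots,v_{2K})$.

In a Yes instance, $\pmone^X \subseteq \Lambda$, because the colors on a
$K$-balanced edge of length $2K$ sum to 0. In a No instance, the witness
$\alpha$ is not in $\Lambda$, because otherwise the signs of $u$ would extend
$\alpha$ without a monochromatic edge. So it suffices to test whether
$\pmone^X \subseteq \Lambda$.

Writing each entry of $u$ as $2u'+1$ shows that $\Lambda$ is empty or a coset
of a subgroup of $\mathbb{Z}^X$. Such a coset contains $\pmone^X$ exactly when
it contains the all-ones vector and the $|X|$ vectors in $\pmone^X$ with a
single $-1$. Each of these membership tests is a system of linear equations
over the integers, which can be solved in polynomial
time~\cite[Chapter 5]{sch}.
\end{proofs}

\end{document}
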